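\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\def\CH{\mathrm{CH}}\def\CHM{\mathrm{CHM}}\def\Var{\mathrm{Var}}\def\Bun{\mathrm{Bun}}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cF{\mathcal F}\def\cL{\mathcal L}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cP{\mathcal P}
\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\GG{\mathbb G}\def\LL{\mathbb L}\def\NN{\mathbb N}\def\PP{\mathbb P}
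\def\QQ{\mathbb Q}
\def\fh{\mathfrak h}\def\kk{\mathbf k}

\title[Motives of rank 3 moduli spaces via sections and residues]{Motives of moduli spaces of rank $3$ bundles on a curve via sections and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Fu, Hoskins and Pepin Lehalleur for the rational Chow motives of moduli spaces of rank $3$ vector bundles, rank $2$ pairs and rank $3$ Higgs bundles on a curve. The identity of G\'omez and Lee behind these formulas turns out to be the residue theorem for one rational differential on the projective line. The class of the stack of bundles, the classes of the pair moduli spaces and the finite dimensionality of the motives all follow from stratifying bundles with a section by the degree of its zero divisor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
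\tableofcontents

\section{Introduction}

Fix a field $\kk$ and a smooth projective geometrically connected curve $C/\kk$ of genus $g\geq 1$ which carries a line bundle of degree $1$. For $d$ prime to $3$, write $\cN=\cN_C(3,d)$ and $\cM=\cM_C(3,d)$ for the moduli spaces of stable vector bundles and of stable Higgs bundles of rank $3$ and degree $d$. Both are smooth; $\cN$ is projective of dimension $9g-8$, and $\cM$ is quasi-projective of twice that dimension. The bundles with a given determinant $\cL$ form a smooth projective subvariety $\cN_\cL\subset\cN$.

The Betti numbers of $\cN$ go back to Harder--Narasimhan \cite{HN} and Desale--Ramanan \cite{DR}. Del Ba\~no \cite{dB} refined them to a class in a Grothendieck ring of motives, using the matrix divisors of \cite{BGL}, and G\'omez and Lee \cite{GL} removed the signs from his formula in rank $3$. For Higgs bundles of rank $3$, Gothen \cite{Gothen} found the Betti numbers by the method of Hitchin \cite{Hitchin}, and the class in the Grothendieck ring of varieties is computed in \cite{GPHS}. Fu, Hoskins and Pepin Lehalleur \cite{FHPL} then determined the Chow motives themselves.

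Here we give a simpler proof of their three main results \cite[Theorems 1.1--1.3]{FHPL}, under the same hypotheses. No result of \cite{dB,FHPL,FHPL2,GL} is assumed, nor any formula for the class of a moduli space or stack of bundles. The general facts about motives and stacks that we take from the literature are stated in \S\ref{sec:lift}, and those about the scaling action on $\cM$ in \S\ref{sec:scaling}.

\subsection{The motive of the moduli space of vector bundles}

\begin{thm}\label{thm:N}
For every line bundle $\cL$ of degree $d$ prime to $3$, there are isomorphisms of rational Chow motives $\fh(\cN)\simeq\fh(\cN_\cL)\otimes\fh(J)$, where $J$ is the Jacobian of $C$, and
\begin{align*}
\fh(\cN_\cL)\simeq{}&\fh(C^{(g-1)}\times C^{(g-1)})(3g-3)\\
&\oplus\bigoplus_{(k_1,k_2)}\fh(C^{(k_1)}\times C^{(k_2)})\otimes\big(\QQ(k_1+2k_2)\oplus\QQ(8g-8-2k_1-3k_2)\big).
\end{align*}
The sum is over the $(k_1,k_2)\in\NN^2$ such that either $k_1+k_2<2g-2$, or $k_1+k_2=2g-2$ and $k_1<g-1$.
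\end{thm}

As in \cite{FHPL}, we prove an identity in a Grothendieck ring and lift it by the theorems of Jannsen and Kimura, so the isomorphisms are not explicit. The work lies in the inputs to this lifting, which \cite{FHPL} imports from three other papers. We replace them as follows.

Del Ba\~no's formula rests on torus actions on Quot schemes and on limits over ind-varieties of matrix divisors. We instead count bundles with a non-zero section. By Riemann--Roch, the class of the stack of bundles then satisfies a linear equation, which determines it (Proposition \ref{prop:mass}).

G\'omez and Lee verify their identity by expanding both sides in terms of $J$ and the $C^{(k)}$ with $k<g$ and comparing the results. No such comparison is needed. If $Z$ is the motivic zeta function of $C$ and $\LL$ is the Lefschetz class, consider
\begin{equation}\label{eq:eta}
\eta=\LL^{3g-3}\,Z(x)\,Z(1/x)\,\frac{1-x^2}{(1-\LL^{-2}x)(1-\LL^2x)}\,\frac{dx}{x}.
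\end{equation}
Its residue at $0$ is the sum in Theorem \ref{thm:N}, and its residues at $\LL^2$, $\LL$ and $1$ give the three terms of the Harder--Narasimhan formula (\S\ref{sec:residue}). We have not found this observation in the literature.

Finally, \cite{FHPL} takes from \cite{FHPL2} the fact that $\fh(\cN_\cL)$ is abelian and the formula for $\fh(\cN)$; the latter is proved there by reduction to characteristic $0$ and conservativity of the $\ell$-adic realisation. For us, the first fact follows from the same description of bundles with a section (Proposition \ref{prop:abelian}), and the second comes from letting the determinant vary in the computation.

\subsection{The motive of the moduli space of Higgs bundles}

The formula for $\cM$ involves the moduli spaces $\cP^i_e$ of rank $2$ pairs of degree $e$ which are stable in the $i$th chamber; the definition is recalled in \S\ref{sec:pairs}.

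\begin{thm}\label{thm:P}
Let $0\leq 2i<e\leq 4g-5$.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=0.8cm]
\item For $3i<e+g$, we have $\fh(\cP^i_e)\simeq\bigoplus_{k=0}^i\fh(J\times C^{(k)}\times\PP^{e+g-3k-2})(k)$.
\item For $3i\geq e+g$, we have
\begin{align*}
\fh(\cP^i_e)\simeq{}&\fh(J\times C^{(g-1)}\times\PP^{e-2g+1})(g-1)\oplus\bigoplus_{k=0}^{2g-3-i}\fh(J\times C^{(k)}\times\PP^{e+g-3k-2})(k)\\
&\oplus\bigoplus_{k=2g-2-i}^{g-2}\fh(J\times C^{(k)}\times\PP^{e-2g+1})\otimes\big(\QQ(k)\oplus\QQ(3g-3-2k)\big)\\
&\oplus\bigoplus_{m}\fh(J^2)(m)^{\oplus a_m},
\end{align*}
where the $a_m\in\NN$ are the coefficients of the polynomial
\[Q_{i,e,g}(T)=\frac{(T^g-T^{e+g-1-2i})(1-T^{i-g+1})(1-T^{i-g+2})}{(1-T)^2(1-T^2)}.\]
\end{enumerate}
\end{thm}

The proof in \cite{FHPL} follows the flips of Thaddeus \cite{Thaddeus} from chamber to chamber. Since a pair is a bundle with a section, our description applies to $\cP^i_e$ directly and no wall is crossed.

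\begin{thm}\label{thm:H}
For $d$ prime to $3$, the Voevodsky motive of $\cM$ with rational coefficients is the Chow motive
\begin{align*}
\fh(\cM)\simeq{}&\fh(\cN)\oplus\bigoplus_{l=0}^{g-2}\Big(\fh\big(J\times\cP^{2g-2l-4}_{4g-3l-6}\big)(2g+3l)\oplus\fh\big(J\times\cP^{2g-2l-3}_{4g-3l-5}\big)(2g+3l-1)\Big)\\
&\oplus\bigoplus_{(m_1,m_2)}\fh(J\times C^{(m_1)}\times C^{(m_2)})(8g-8-m_1-m_2).
\end{align*}
The last sum is over the $(m_1,m_2)\in\NN^2$ with $\max(2m_1+m_2,m_1+2m_2)<6g-6$ and $m_2\equiv m_1+1 \bmod 3$. The other terms are given by Theorems \ref{thm:N} and \ref{thm:P}.
\end{thm}

The passage from Theorems \ref{thm:N} and \ref{thm:P} to Theorem \ref{thm:H} is the fixed point argument of \cite{Gothen,FHPL}. We include it for completeness and claim no novelty for that step.

\subsection*{Notation}
We fix a degree $1$ line bundle $\cO_C(1)$ and use it to identify each $\Pic^d=\Pic^d(C)$ with $J$. Symmetric powers $C^{(j)}$ and projective spaces $\PP^j$ are empty for $j<0$. Chow groups and motives have rational coefficients. The category $\CHM(\kk,\QQ)$ is normalised as in \cite{FHPL}, so that
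\begin{equation}\label{eq:hom}
\Hom(\fh(W),\fh(Y)(j))=\CH^{\dim Y+j}(W\times Y).
\end{equation}
A motive is \emph{abelian} if it is a summand of a finite sum of Tate twists of motives of products of curves. Products of copies of $J$, $C^{(j)}$ and $\PP^j$ have abelian motives. Purely inseparable base change is fully faithful on rational Chow and Voevodsky motives \cite[Proposition 8.1]{CD}, so we assume that $\kk$ is perfect.

\section{From identities in the Grothendieck ring to Chow motives}\label{sec:lift}

\subsection{Classes of stacks}
Put $\LL=[\mathbb A^1]$, and let $R$ be the completion of $K_0(\Var_\kk)[\LL^{-1}]\otimes\QQ$ in which $[X]\LL^j$ tends to $0$ as $\dim X+j\to-\infty$. It is an algebra over $\QQ(\!(\LL^{-1})\!)$, hence over the field $\QQ(\LL)$.

All our stacks are algebraic and locally of finite type, with affine stabilisers. Such a stack has a class in $R$ if it has finite type or, more generally, a stratification by finite type substacks whose dimensions tend to $-\infty$ \cite[\S2.2]{BD}. The Harder--Narasimhan stratification shows that this applies to the stack $\Bun_{n,d}$ of bundles of rank $n$ and degree $d$. Classes are additive in stratifications and multiplicative in products, $[B\GG_m]=(\LL-1)^{-1}$, and passing to a vector bundle stack of rank $r$ multiplies the class by $\LL^r$. For families of bundles $F$ and $G$ on $C$, the extensions $0\to G\to E\to F\to0$ form a vector bundle stack of rank $-\chi(F^\vee\otimes G)$; see \cite[\S\S1 and 3]{GPHS}.

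\subsection{Lifting identities}
We use three general theorems.
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item There is a ring homomorphism $\chi_c\colon K_0(\Var_\kk)\to K_0(\CHM(\kk,\QQ))$ sending a smooth projective variety to the class of its motive. For any variety $X$, the element $\chi_c(X)$ is a combination of summands of motives of smooth projective varieties of dimension at most $\dim X$ (\cite{GS,Bondarko} and \cite[\S4.1]{BS}).
\item Numerical motives form a semisimple abelian category with finite dimensional $\Hom$ spaces \cite{Jannsen}.
\item A numerically trivial endomorphism of an abelian motive is nilpotent \cite{Kimura}.
\end{enumerate}
The following is the version for $R$ of \cite[Lemme 13.2.1.1]{Andre} and \cite[\S2]{FHPL}.

\begin{prop}\label{prop:lift}
Let $X,Y_1,\dots,Y_r$ be smooth projective varieties with abelian motives. If $[X]=\sum_i[Y_i]\LL^{n_i}$ in $R$ with $n_i\in\NN$, then $\fh(X)\simeq\bigoplus_i\fh(Y_i)(n_i)$.
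\end{prop}

\begin{proof}
Let $T$ be a simple effective numerical motive. Composing $\chi_c$ with $\dim\Hom_{\mathrm{num}}(T,-)$ gives a linear form on $K_0(\Var_\kk)[\LL^{-1}]\otimes\QQ$. By (a) and \eqref{eq:hom}, it vanishes on $[Y]\LL^j$ whenever $\dim Y+j<0$, so it extends to $R$. Hence $T$ has the same multiplicity in the two motives, and they are numerically isomorphic by (b). Lift an isomorphism and its inverse to Chow correspondences. Both composites are unipotent by (c), so the lifts are isomorphisms.
\end{proof}

\subsection{A criterion for abelian motives}
We use a variant of the Chow--K\"unneth property (compare \cite{Totaro}). In this subsection stacks are smooth and of finite type. For their Chow rings, the localisation sequence and invariance under vector bundle stacks, see \cite[Theorem 2.1.12 and Proposition 4.3.2]{Kresch}.

\begin{defn}
A stack $\cX$ is \emph{A-generated} if, for every smooth projective $T$, the group $\CH^*(\cX\times T)$ is spanned by composites of correspondences $\beta\circ\alpha$, where $\alpha\in\CH^*(\cX\times Y)$, $\beta\in\CH^*(Y\times T)$, and $Y$ runs through smooth projective varieties with abelian motive.
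\end{defn}

\begin{lemma}\label{lem:A}
\leavevmode
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=0.8cm]
\item A smooth projective variety is A-generated if and only if its motive is abelian.
\item The property passes from $\cX$ to its open substacks and to vector bundle stacks over it, and from a projective bundle over $\cX$ to $\cX$. It holds for $\cX$ if and only if it holds for $\cX\times B\GG_m$.
\item If a smooth closed substack $\cZ\subset\cX$ and its complement are A-generated, so is $\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\fh(X)$ is abelian, take $Y=X$ and $\alpha=\Delta_X$. Conversely, write $\Delta_X=\sum\beta_i\circ\alpha_i$. After taking homogeneous components, this factors the identity of $\fh(X)$ through a sum of Tate twists of the $\fh(Y_i)$.

(ii) Composition with $\beta$ commutes with flat pull-back and projective push-forward in the variable $\cX$. Restriction to an open substack, pull-back to a vector bundle stack and push-forward from a projective bundle are surjective on $\CH^*(-\times T)$. The last claim follows from $\CH^*(-\times B\GG_m)=\CH^*(-)[c_1]$.

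(iii) A class on $\cX\times T$ restricts to some $\sum\beta_i\circ\alpha_i$ on $(\cX\setminus\cZ)\times T$. Extend each $\alpha_i$ to $\cX\times Y_i$ and subtract the resulting sum. What remains is pushed forward from $\cZ\times T$.
\end{proof}

\section{Motives of moduli spaces of rank 3 vector bundles}

\subsection{The zeta function}
When $n$ and $d$ are coprime, scalars act with coprime weights on $\det R\Gamma(E)$ and $\det R\Gamma(E(1))$. The stable locus of $\Bun_{n,d}$ is therefore the product of its moduli space with $B\GG_m$. In particular $\Bun_{1,d}\cong J\times B\GG_m$, and Poincar\'e bundles exist. Put
\[u=[\Bun_{1,d}]=\frac{[J]}{\LL-1},\qquad Z(t)=\sum_{j\geq0}[C^{(j)}]\,t^j.\]

We recall the standard properties of $Z$ \cite{Kapranov}, with their proof. Over the locus of $M\in\Pic^j$ with given $h^0(M)$, the varieties $C^{(j)}$ and $C^{(2g-2-j)}$ are projective bundles with fibres $|M|$ and $|\omega_C\otimes M^{-1}|$. Riemann--Roch thus gives
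\begin{equation}\label{eq:RR}
[C^{(j)}]=\LL^{j+1-g}[C^{(2g-2-j)}]+[J][\PP^{j-g}]\qquad(j\geq g).
\end{equation}
Summing over $j$, we find
\[Z(t)=[C^{(g-1)}]t^{g-1}+\sum_{j=0}^{g-2}[C^{(j)}]\big(t^j+\LL^{g-1-j}t^{2g-2-j}\big)+\frac{[J]\,t^g}{(1-t)(1-\LL t)}.\]
We regard $Z$ as this rational function. Its finite poles are at most simple and lie at $1$ and $\LL^{-1}$, and
\begin{equation}\label{eq:FE}
\Res_{t=1}Z(t)\,dt=u,\qquad Z(t)=(\LL t^2)^{g-1}Z\big(1/(\LL t)\big),
\end{equation}
the second identity holding for each summand. At $t=\LL^{-n}$ with $n\geq2$, the defining series converges in $R$ to the value of the rational function.

\subsection{Bundles with a section}
For a variety $S$ with a morphism to $\Pic^d$, let
\[\cB_n(S)=\Bun_{n,d}\times_{\Pic^d}S\]
be the stack of rank $n$ bundles whose determinant is prescribed by a point of $S$. Thus $\cB_1(S)\cong S\times B\GG_m$. The stack $\cB_n(S)$ is smooth over $S$, because the trace $H^1(\End E)\to H^1(\cO_C)$ is surjective. Twisting by $\cO_C(m)$ changes $d$ by $nm$ without changing $S$ or the isomorphism class of $\cB_n(S)$.

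Let $\cY_n(S)$ be the stack of $(E,\phi)$ with $E$ in $\cB_n(S)$ and $0\neq\phi\in H^0(E)$. The degree of the zero divisor of $\phi$ is upper semicontinuous. We write $\cY_n^j(S)$ for the locally closed substack over which the zero scheme is flat of degree $j$.

\begin{lemma}\label{lem:sections}
For $n\geq2$, the stratum $\cY_n^j(S)$ is a vector bundle stack of rank $d-nj+(n-1)(g-1)$ over $\cB_{n-1}(S\times C^{(j)})$.
\end{lemma}

\begin{proof}
A pair $(E,\phi)$ with zero divisor $D$ is the same as an extension
\[0\to\cO_C(D)\to E\to F\to0\]
with $F$ a bundle of rank $n-1$. The determinant of $F$ is $(\det E)(-D)$, which defines the morphism $S\times C^{(j)}\to\Pic^{d-j}$, and the stated rank is $-\chi(F^\vee(D))$.
\end{proof}

The first consequence is the motivic Siegel formula, obtained from matrix divisors in \cite{dB,BD}. The proof below adapts the Poisson summation argument by which Weil, following Siegel, computed the Tamagawa number of $\mathrm{SL}_n$ \cite{Weil}. For related counts of bundles with a section, see \cite{MR}.

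\begin{prop}\label{prop:mass}
We have $[\cB_n(S)]=\dfrac{[S]}{\LL-1}\,Z(\LL)\cdots Z(\LL^{n-1})$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $b$ denote the right side and $\chi=d-n(g-1)$; after twisting, we may assume $\chi\neq0$. The dimension of $\cY^j_n(S)$ tends to $-\infty$ with $j$. Lemma \ref{lem:sections}, the induction hypothesis and \eqref{eq:FE} give
\[[\cY_n(S)]=\frac{[S]}{\LL-1}\,Z(\LL)\cdots Z(\LL^{n-2})\cdot\LL^{\chi+(2n-1)(g-1)}Z(\LL^{-n})=\LL^\chi b.\]
The bundles $E^\vee\otimes\omega_C$ have Euler characteristic $-\chi$. By the same computation, the stack $\cY'$ of bundles $E$ in $\cB_n(S)$ with a non-zero section of $E^\vee\otimes\omega_C$ has class $\LL^{-\chi}b$.

Over the reduced locus $\cB^h\subset\cB_n(S)$ where $h^0(E)=h$, the stacks $\cY_n(S)$ and $\cY'$ are complements of the zero section in vector bundles of ranks $h$ and $h-\chi$, by Serre duality. Therefore
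\[\LL^\chi b+[\cB_n(S)]=\sum_h\LL^h[\cB^h]=\LL^\chi\big(\LL^{-\chi}b+[\cB_n(S)]\big).\]
Since $\LL^\chi-1$ is invertible, $[\cB_n(S)]=b$.
\end{proof}

\begin{prop}\label{prop:abelian}
Let $S$ be smooth and projective with abelian motive. Every finite type open substack of $\cB_n(S)$ is A-generated. For $n\geq2$, so is every smooth finite type open substack of $\cY_n(S)$.
\end{prop}

\begin{proof}
We use induction on $n$ and apply Lemma \ref{lem:A} throughout; the case $n=1$ is clear. A smooth finite type open substack of $\cY_n(S)$ meets finitely many strata. By Lemma \ref{lem:sections}, each intersection is open in a vector bundle stack over a finite type open substack of $\cB_{n-1}(S\times C^{(j)})$. So each intersection is A-generated, and hence so is their union.

Now let $\cU\subset\cB_n(S)$ be open of finite type. After twisting, $H^1(E)=0\neq H^0(E)$ for all $E$ in $\cU$. The preimage $\cV\subset\cY_n(S)$ of $\cU$ is then smooth of finite type, hence A-generated. The projective bundle over $\cU$ of lines $\ell\subset H^0(E)$ is isomorphic to $\cV\times B\GG_m$: send $(E,\ell)$ to the bundle $E\otimes\ell^{-1}$ with its tautological section, together with the line $\ell$. Thus $\cU$ is A-generated.
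\end{proof}

\subsection{Removing the unstable bundles}
Twisting and dualising preserve stability, so for Theorem \ref{thm:N} we may take $d=1$. Put $\cN_S=\cN\times_{\Pic^1}S$; the stable locus of $\cB_3(S)$ is $\cN_S\times B\GG_m$. The next statement is the rank $3$ case of the classical recursion \cite{HN,DR,dB}.

\begin{prop}\label{prop:HN}
We have $[\cN_S]=[S]\,\nu$, where
\[\nu=Z(\LL)Z(\LL^2)-\frac{\LL^{2g-1}(1+\LL)}{\LL^3-1}\,u\,Z(\LL)+\frac{\LL^{3g-1}}{(\LL^2-1)^2}\,u^2.\]
\end{prop}

\begin{proof}
Let $\cA_a$, $\cA'_c$ and $\cF_{a,c}$ be the stacks of bundles in $\cB_3(S)$ equipped respectively with a line subbundle of degree $a$, a quotient line bundle of degree $c$, and a full flag with successive quotients of degrees $a$, $b=1-a-c$ and $c$. Each is an iterated vector bundle stack over the stack of its graded pieces. In each case the isomorphism class of one rank $1$ piece is determined by the other pieces and the point of $S$. With $s=[S]/(\LL-1)$, Proposition \ref{prop:mass} and Riemann--Roch give
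\[[\cA_a]=suZ(\LL)\,\LL^{2g-1-3a},\qquad[\cA'_c]=suZ(\LL)\,\LL^{2g-3+3c},\qquad[\cF_{a,c}]=su^2\,\LL^{3g-3-2a+2c}.\]

A Harder--Narasimhan stratum is the stack of filtered bundles with semistable graded pieces of given ranks and decreasing slopes (see \cite{Nitsure}). The unstable strata are therefore:
\begin{itemize}[leftmargin=0.8cm]
\item for ranks $(1,2)$, the $\cA_a$ with $a\geq1$, less the $\cF_{a,c}$ with $b>c$;
\item for ranks $(2,1)$, the $\cA'_c$ with $c\leq0$, less the $\cF_{a,c}$ with $a>b$;
\item for ranks $(1,1,1)$, the $\cF_{a,c}$ with $a>b>c$.
\end{itemize}
As $a+b+c=1$, the sets $\{a\geq1,\ b>c\}$ and $\{c\leq0,\ a>b\}$ have intersection $\{a>b>c\}$ and union $\{a\geq1,\ c\leq0\}$. Hence
\[\frac{[\cN_S]}{\LL-1}=sZ(\LL)Z(\LL^2)-\sum_{a\geq1}[\cA_a]-\sum_{c\leq0}[\cA'_c]+\sum_{a\geq1,\ c\leq0}[\cF_{a,c}].\]
Summing the geometric series gives $s\nu$.
\end{proof}

\subsection{The residue computation}\label{sec:residue}

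\begin{prop}\label{prop:residue}
We have
\[\nu=\sum_{k_1+k_2\leq2g-2}[C^{(k_1)}\times C^{(k_2)}]\,\LL^{k_1+2k_2}+\sum_{k_1+k_2<2g-2}[C^{(k_1)}\times C^{(k_2)}]\,\LL^{8g-8-3k_1-2k_2}.\]
\end{prop}

\begin{proof}
Put
\[K(x)=\frac{1-x^2}{(1-\LL^{-2}x)(1-\LL^2x)}=\frac1{1-\LL^{-2}x}+\frac{\LL^2x}{1-\LL^2x}.\]
By \eqref{eq:FE}, the differential \eqref{eq:eta} can be written as
\[\eta=\LL^{3g-3}Z(x)Z(1/x)K(x)\,\frac{dx}x=\LL^{4g-4}Z(x/\LL)Z(x)K(x)\,\frac{dx}{x^{2g-1}}.\]
At $x=0$ we have $K(x)=\sum_{r\geq0}\LL^{-2r}x^r+\sum_{r>0}\LL^{2r}x^r$. So $\Res_0\eta$ is the sum of the terms $[C^{(k_1)}][C^{(k_2)}]\LL^{4g-4-k_1\mp2r}$ with $r=2g-2-k_1-k_2\geq0$, the lower sign occurring only for $r>0$. This is the right side of the proposition.

The differential $\eta$ is an $R$-linear combination of rational differentials over the field $\QQ(\LL)$ with poles in $\{0,\infty,\LL^{\pm2},\LL^{\pm1},1\}$. By linearity, its residues add up to zero. Since $K(1/x)=-K(x)$, it is invariant under $x\mapsto1/x$, so reciprocal points have equal residues. Thus
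\[\Res_0\eta=-\Res_{\LL^2}\eta-\Res_\LL\eta-\tfrac12\Res_1\eta.\]
These three poles are at most simple; at $x=1$, the function $Z(x)Z(1/x)$ has leading term $-u^2/(x-1)^2$ and $K$ vanishes. Using \eqref{eq:FE}, we read off
\begin{align*}
\Res_{\LL^2}\eta&=-Z(\LL)Z(\LL^2),\\
\Res_{\LL}\eta&=\LL^{2g-2}K(\LL)\,uZ(\LL)=\frac{\LL^{2g-1}(1+\LL)}{\LL^3-1}\,uZ(\LL),\\
\Res_1\eta&=-\LL^{3g-3}K'(1)\,u^2=-\frac{2\,\LL^{3g-1}}{(\LL^2-1)^2}\,u^2.
\end{align*}
Hence $\Res_0\eta=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
Take for $S$ first the point $\cL$ and then $\Pic^1$. By Proposition \ref{prop:abelian} and Lemma \ref{lem:A}, the motives of $\cN_\cL$ and $\cN$ are abelian. By Proposition \ref{prop:HN}, $[\cN_\cL]=\nu$ and $[\cN]=[J\times\cN_\cL]$.

In Proposition \ref{prop:residue}, the two exponents agree when $k_1+k_2=2g-2$. Move the terms with $k_1+k_2=2g-2$ and $k_1>g-1$ from the first sum to the second, and then exchange $k_1$ and $k_2$ in the second sum. This gives exactly the terms listed in the theorem. Both isomorphisms now follow from Proposition \ref{prop:lift}.
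\end{proof}

\section{Motives of moduli spaces of pairs of rank 2}\label{sec:pairs}

\subsection{The class of the moduli space of pairs}
A pair of degree $e$ is a point $(V,\phi)$ of $\cY_2(\Pic^e)$. For $0\leq2i<e$, the $i$th chamber consists of the stability parameters $\sigma>0$ with $e/2-i-1<\sigma<e/2-i$. A pair is $\sigma$-stable if every line subbundle has degree less than $e/2+\sigma$ and the one containing $\phi$ has degree less than $e/2-\sigma$. Equivalently:
\begin{equation}\label{eq:stab}
\text{the zero divisor of $\phi$ has degree $\leq i$, and all line subbundles have degree $<e-i$.}
\end{equation}
Stable pairs have no automorphisms, and the open substack \eqref{eq:stab} is the smooth projective variety $\cP^i_e$, of dimension $e+2g-2$ \cite{Thaddeus}. We compute its class by removing unstable strata, as is done for chains in \cite{GPHS}.

\begin{prop}\label{prop:pairs}
The motive of $\cP^i_e$ is abelian, and
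\[[\cP^i_e]=[J]\sum_{j=0}^i[C^{(j)}]\,w_j,\qquad\text{where }\ w_j=\frac{\LL^{e+g-1-2j}-\LL^j}{\LL-1}.\]
\end{prop}

\begin{proof}
The first claim follows from Proposition \ref{prop:abelian} and Lemma \ref{lem:A}. By Lemma \ref{lem:sections}, the pairs satisfying the first condition in \eqref{eq:stab} have class $u\sum_{j=0}^i[C^{(j)}]\LL^{e+g-1-2j}$.

Such a pair is unstable exactly when $V$ has a line subbundle $M$ of degree $e-j$ with $j\leq i$. As $\deg M>e/2$, this is the Harder--Narasimhan subbundle of $V$. As $\deg M>i$, it does not contain $\phi$, so the image of $\phi$ identifies $V/M$ with $\cO_C(D)$ for some $D\in C^{(j)}$. Conversely, take an extension of $\cO_C(D)$ by $M$ and a lift $\phi$ of the canonical section of $\cO_C(D)$. The zero divisor of $\phi$ is contained in $D$, so the first condition holds.

Dividing by $\phi$ identifies these data with extensions of the torsion sheaf $\cO_D(D)$ by $M$; the inverse is pull-back along $\cO_C(D)\to\cO_D(D)$. Such extensions form a vector bundle of rank $j$ over $\Bun_{1,e-j}\times C^{(j)}$. We therefore subtract $u\sum_{j=0}^i[C^{(j)}]\LL^j$.
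\end{proof}

\subsection{A formula with positive coefficients}

\begin{proof}[Proof of Theorem \ref{thm:P}]
By Propositions \ref{prop:lift} and \ref{prop:pairs}, it is enough to check the formulas in $R$. If $3j<e+g$, then $w_j=\LL^j[\PP^{e+g-3j-2}]$, which proves (i).

In case (ii) we have $g<i\leq2g-3$ and $e>2g$. The same expression for $w_j$ accounts for the terms with $j=g-1$ and $j\leq2g-3-i$. As in \cite{FHPL}, apply \eqref{eq:RR} to the terms with $g\leq j\leq i$. For $2g-2-i\leq k\leq g-2$, the coefficient of $[J][C^{(k)}]$ becomes
\[w_k+\LL^{g-1-k}w_{2g-2-k}=(\LL^k+\LL^{3g-3-2k})[\PP^{e-2g+1}].\]
What is left is $[J]^2\sum_{a=0}^r[\PP^a]w_{g+a}$, with $r=i-g$. Consider the Gaussian binomial coefficient
\[G=\sum_{0\leq b\leq a\leq r}\LL^{a+b}=\frac{(1-\LL^{r+1})(1-\LL^{r+2})}{(1-\LL)(1-\LL^2)}.\]
Then $\sum_{a=0}^r[\PP^a]\LL^a=G$, and replacing $\LL$ by $\LL^{-1}$ in this polynomial identity gives $\sum_{a=0}^r[\PP^a]\LL^{-2a}=\LL^{-2r}G$. Hence
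\[\sum_{a=0}^r[\PP^a]w_{g+a}=\frac{\LL^{e+g-1-2i}-\LL^g}{\LL-1}\,G=Q_{i,e,g}(\LL).\]
This equals $\LL^g[\PP^{e-2i-2}]\,G$, so its coefficients lie in $\NN$.
\end{proof}

\section{Motives of moduli spaces of Higgs bundles of rank 3}

\subsection{Scaling the Higgs field}\label{sec:scaling}
Let $\GG_m$ act on $\cM$ by $t\cdot(E,\Phi)=(E,t\Phi)$. We use the following standard facts, due to Hitchin and Simpson; see \cite[\S2]{HPL} for an account over any field. The fixed locus is smooth and projective, and every orbit has a limit as $t\to0$. The fixed locus parametrises, up to a shift of the grading, the stable Higgs bundles $E=\bigoplus E_j$ with $\Phi(E_j)\subset E_{j+1}\otimes\omega_C$. Stability of such a bundle can be tested on graded invariant subbundles.

For any action on a smooth quasi-projective variety with proper fixed locus and with limits as $t\to0$, the Voevodsky motive splits according to the Bia{\l}ynicki-Birula decomposition \cite[Theorem A.4]{HPL}. Thus
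\begin{equation}\label{eq:BB}
\fh(\cM)\simeq\bigoplus_{W}\fh(W)(c_W),
\end{equation}
where $W$ runs through the fixed components and $c_W$ is the number of negative weights on the tangent space of $\cM$ at a point of $W$. Serre duality for the deformation complex $\End E\to\End E\otimes\omega_C$ pairs the weights $w$ and $1-w$. So half of the weights are $\leq0$, and
\begin{equation}\label{eq:codim}
c_W=9g-8-\dim W.
\end{equation}

\subsection{The fixed loci and the proof of the formula}

\begin{proof}[Proof of Theorem \ref{thm:H}]
By twisting and dualising we may take $d=1$. We sort the fixed points by the ranks of the $E_j$. A stable Higgs bundle is indecomposable, so the maps between consecutive pieces are non-zero.

\smallskip\noindent\textbf{Type $(3)$.} Here $\Phi=0$, and the contribution to \eqref{eq:BB} is $\fh(\cN)$.

\smallskip\noindent\textbf{Type $(1,1,1)$.} Write $E=L_1\oplus L_2\oplus L_3$ and $l_j=\deg L_j$. The Higgs bundle is determined by $L_2$ and the zero divisors of the two maps, which have degrees $m_j=l_{j+1}-l_j+2g-2$. Since $l_1+l_2+l_3=1$,
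\[m_2-m_1=1-3l_2,\qquad2m_1+m_2=6g-5-3l_1,\qquad m_1+2m_2=6g-7+3l_3.\]
The first equation has a solution $l_2$ exactly when $m_2\equiv m_1+1\bmod3$. Stability, tested on $L_2\oplus L_3$ and $L_3$, means $l_1\geq1$ and $l_3\leq0$; these are the two inequalities in the theorem. The component is $J\times C^{(m_1)}\times C^{(m_2)}$, and its twist is $8g-8-m_1-m_2$ by \eqref{eq:codim}.

\smallskip\noindent\textbf{Types $(1,2)$ and $(2,1)$.} Dualising turns type $(2,1)$ in degree $1$ into type $(1,2)$ in degree $-1$. We therefore treat type $(1,2)$ in degree $1-2\epsilon$, for $\epsilon\in\{0,1\}$. Stability then says that proper non-zero invariant subbundles have degree at most $-\epsilon$.

Write $E=L\oplus F$ with $\deg L=l+1-\epsilon$ and $\deg F=-l-\epsilon$. The Higgs field is a non-zero section $\phi$ of $V=L^{-1}\otimes F\otimes\omega_C$. Put
\[e=\deg V=4g-3l-6+\epsilon,\qquad i=2g-2l-4+\epsilon.\]
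The subbundles to be tested are $F$, the line subbundles of $F$, and $L\oplus M$, where $M\otimes\omega_C$ is the saturation of $\Phi(L)$. The respective conditions are that $l\geq0$, that line subbundles of $V$ have degree at most $2g-3-l=e-i-1$, and that the zero divisor of $\phi$ has degree at most $i$. The last forces $i\geq0$, that is, $l\leq g-2$. For $0\leq l\leq g-2$ we have $0\leq2i<e\leq4g-5$, and by \eqref{eq:stab} the component is $J\times\cP^i_e$. By \eqref{eq:codim}, its twist is $6g-6-e=2g+3l-\epsilon$.

\smallskip
All these descriptions hold in families, so they identify the fixed components as varieties. Substituting them into \eqref{eq:BB} gives the formula, and the pair moduli spaces that occur lie in the range of Theorem \ref{thm:P}.
\end{proof}

\end{document}
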